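# Semidefinite Programming Decoding of Regular and Spatially Coupled Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lasserre (sum-of-squares) hierarchy cannot decode regular LDPC codes beyond the belief propagation (BP) threshold, with or without spatial coupling. For all degrees $3\le d_v<d_c$ and every BSC that is noisier than the BP threshold, $n^{1/13}$ levels of the hierarchy fail with high probability on a random $(d_v,d_c)$-regular code of length $n$. On long spatially coupled codes, polynomially many levels fail above the BP threshold of the *uncoupled* ensemble. Thus the hierarchy does not exhibit threshold saturation. The proof turns the fixed point at which BP gets stuck into a pseudocodeword lying strictly below the Kesten–Stigum bound. It then lifts every local pseudocodeword of this kind to a Lasserre solution that satisfies all parity checks exactly.

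## 1 Introduction

### 1.1 Convex relaxations of ML decoding

Suppose that the zero codeword of a binary linear code is sent over the $p$-BSC. Let $e$ be the error pattern and put $\gamma_v=(-1)^{e_v}$. Maximum likelihood (ML) decoding minimizes $\sum_v\gamma_vz_v$ over all codewords $z$. The LP decoder of [FWK05] minimizes the same function over the fundamental polytope. The Lasserre hierarchy is a sequence of semidefinite programs leading from this relaxation to ML decoding. Its $r$th level has size $n^{O(r)}$ and is at least as strong as the corresponding Sherali–Adams level.

### 1.2 Spatial coupling

Coupling raises the BP threshold of an LDPC ensemble. For the $(3,6)$ ensemble on the BSC, the threshold moves from about $0.084$ to about $0.1$. As the degrees grow at a fixed rate, the uncoupled BP threshold tends to zero, while suitably smoothed coupled ensembles approach capacity [KRU11, KRU13].

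Simulations suggest that LP decoding gains nothing from coupling. Bazzi, Ghazi and Urbanke [BGU13] proved, under conditions on the parameters and on the decay of the error probability, that a coupled ensemble and its tail-biting version have the same LP threshold.

### 1.3 The question

Is this a weakness of one linear program, which a stronger relaxation would remove? Already [FWK05] and [ADS12] asked whether hierarchies bring LP decoding closer to ML decoding.

The closest earlier result is due to Ghazi and Lee [GL14]. For uncoupled random regular codes with $d_c=3\cdot2^i+3$, they showed that linearly many Lasserre levels cannot correct more than a $3/(d_c-3)$ fraction of errors. This does not cover other degrees, such as $(3,6)$, or coupled codes. It also leaves open whether the hierarchy can outperform BP.

### 1.4 Contributions

We show that the uncoupled BP threshold bounds the Lasserre threshold for all degrees, for both uncoupled and coupled codes (Theorem 2.3). There are two main steps.

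1. Above the BP threshold, a local algorithm produces a pseudocodeword of negative cost whose correlations are strictly subcritical (Theorem 4.3). No stability assumption on density evolution is needed.
2. Every such pseudocodeword lifts to polynomially many Lasserre levels (Theorem 7.1).

The second step uses pseudo-calibration [BHK+16]. Links between low-degree polynomials and semidefinite programs were developed in [LRS15, HKP+17]. On the Boolean cube, [BI26] shows that noise brings positive semidefinite functions close to low-degree positive semidefinite polynomials. Noise on a Tanner graph, however, destroys parity checks. We avoid this by forcing small random groups of variables to be equal, so that their edges can be exchanged without harm. For low-degree polynomials on random regular graphs, see [Yu26].

We do not determine the exact Lasserre threshold, and we do not prove the equality of LP thresholds conjectured in [BGU13]. The result of [GL14] allows more levels than ours, and its bound can be smaller when $d_v$ is large.

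### 1.5 Outline

Section 2 states the main result. Section 3 studies the BP fixed point, and Section 4 converts it into a pseudocodeword. Section 5 defines the candidate moments, and Section 6 proves that they are nearly positive semidefinite. Section 7 completes the proof. Three technical lemmas are proved in the appendix.

### 1.6 Notation and terminology

We identify a bit $z_v$ with the spin $x_v=(-1)^{z_v}$ and write $x^u=\prod_{v\in u}x_v$. The symmetric difference of two sets is $u+u'$. For a check $a$, $N(a)$ is the set of variables joined to $a$ by an odd number of edges. Paths are non-backtracking, and the length of a path is its number of checks. We put $\Delta=d_vd_c$. The positive constants $c,C$ do not depend on the block length and may change between lines. "With high probability" (w.h.p.) means with probability $1-o(1)$.

## 2 Main result

**Definition 2.1 (Ensembles).** In the *regular ensemble*, $n$ variables have $d_v$ sockets each, $nd_v/d_c$ checks have $d_c$ sockets each, and the sockets are matched uniformly at random.

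Now let $d_v=2\hat d+1$ and $d_c=kd_v$ with $k\ge2$. The *spatially coupled ensemble* has $M$ variables at each position in $[-L:L]$ and $M/k$ checks at each position in $[-L-\hat d:L+\hat d]$. Whenever $|i-j|\le\hat d$, each variable at position $i$ has one socket for position $j$, and each check at position $j$ has $k$ sockets for position $i$. These two sets of $M$ sockets are matched uniformly, independently for each pair $(i,j)$. The *graph cover ensemble* is defined in the same way with positions taken modulo $2L+1$.

The last two ensembles are the uniform distributions on the codes of [BGU13]. We regard the regular ensemble as having one position, with $M=n$. The *class* of an edge is the pair of positions that it joins. In every case, the Tanner graph is a uniform element $\pi$ of a product $\mathcal G$ of symmetric groups, one for each class.

**Definition 2.2 (Lasserre decoder).** A *level-$r$ solution* is a function $y$ on sets of at most $2r$ variables such that:

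1. $y(\emptyset)=1$;
2. the matrix $(y(u+u'))_{|u|,|u'|\le r}$ is positive semidefinite;
3. $y(u+N(a))=y(u)$ for every check $a$, whenever both sides are defined.

Its *cost* is $\sum_v\gamma_v(1-y(\{v\}))/2$. The decoder succeeds if every solution of minimum cost has $y(\{v\})=1$ for all $v$.

The feasible set is invariant under translation by codewords, so assuming the zero codeword loses nothing. A solution of negative cost makes the decoder fail.

Let $\xi_{BP}$ be the supremum of the $p$ for which density evolution on the $(d_v,d_c)$-regular tree drives the bit error probability to zero.

**Theorem 2.3 (Main result).** *Let $3\le d_v<d_c$ and $\xi_{BP}<p<1/2$.*

1. *On the regular ensemble, the Lasserre decoder of level $\lfloor n^{1/13}\rfloor$ fails on the $p$-BSC w.h.p. as $n\to\infty$.*
2. *There is $L_0=L_0(d_v,d_c,p)$ such that, on the spatially coupled and graph cover ensembles, the decoder of level $\lfloor M^{1/13}\rfloor$ fails on the $p$-BSC w.h.p. as $M\to\infty$, uniformly over $L\ge L_0$.*

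The same then holds for all lower levels. The exponent $1/13$ has not been optimized.

Until the end of Section 7, the ensemble is either regular or spatially coupled with a large fixed $L$, and $n$ is its block length.

## 3 Decay of correlations above the BP threshold

Fix $p'\in(\xi_{BP},p)$. As in [BGU13], write $e=e'\vee e''$, where $e'$ and $e''$ are independent error patterns with crossover probabilities $p'$ and $\delta=(p-p')/(1-p')$. We run BP on $e'$ and charge costs according to $e$.

In the coupled ensemble, we call the variables in the first and last $d_v$ positions *blind*. The regular ensemble has no blind variables. Each non-blind variable is *observed* independently with probability $s$. Put $h_v=\frac12(-1)^{e'_v}\ln\frac{1-p'}{p'}$ if $v$ is observed, and $h_v=0$ otherwise. Starting from zero, iterate

$$m_{v\to a}=h_v+\sum_{a'\ne a}m_{a'\to v},\qquad \tanh m_{a\to v}=\prod_{w\ne v}\tanh m_{w\to a}.$$

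Both updates are 1-Lipschitz in each input. The following facts are immediate from Definition 2.1.

- A check with a blind neighbor has at least two of them. Hence it always sends zero, and so do the blind variables. This stops the decoding wave at the boundary.
- A check of degree less than $d_c$ has only blind neighbors.
- Each blind variable belongs to at most one check with exactly two blind neighbors.

In this section we work on the infinite computation tree. There the messages converge almost surely, because they describe posterior probabilities given increasing sets of observations.

The limits are finite. Indeed, changing one $h_v$ changes any message by a bounded amount, so finiteness is a tail event. After the checks that send zero are deleted, the observations form a degraded version of the $p'$-BSC on the regular tree. An almost surely infinite message would therefore contradict $p'>\xi_{BP}$.

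Let $b_v^\infty$ be the limiting posterior probability that $z_v=1$, and let $\langle\cdot\rangle$ denote posterior expectation.

**Lemma 3.1 (Negative cost).** *If $s$ is close enough to $1$ and $L$ is large enough, the average over positions of $\mathbb E[\gamma_vb_v^\infty]$ is negative.*

*Proof.* Let $v$ be non-blind. By channel symmetry, $\mathbb Eb_v^\infty=(1-\mathbb E\langle x_v\rangle^2)/2$. By degradation, this is at least some $\beta>0$ that depends only on $d_v,d_c,p'$.

A posterior sample and the transmitted bit have the same joint law with the observation. Hence $\mathbb E[(-1)^{e'_v}b_v^\infty;\ v\text{ observed}]=0$, and

$$\mathbb E[\gamma_vb_v^\infty]=\mathbb E[(-1)^{e'_v}b_v^\infty]-2\delta\,\mathbb E[b_v^\infty;\,e'_v=0]\le2(1-s)-\delta\beta .$$

The fraction of blind variables is $O(1/L)$. ∎

Consider a path $v_0,a_1,v_1,\dots,a_\ell,v_\ell$ of non-blind variables. Under the limiting posterior, its spins form an Ising chain. The coupling $J_i$ and the field $H_i$ are given by

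$$\tanh J_i=\prod_{w\in N(a_i)\setminus\{v_{i-1},v_i\}}\tanh m_{w\to a_i},\qquad H_i=h_{v_i}+\sum_{a\ne a_i,a_{i+1}}m_{a\to v_i}.$$

These random variables depend on disjoint subtrees, so they are independent.

Summing out the spins strictly between $v_i$ and $v_j$ leaves a factor proportional to $\exp(J_{ij}xx'+\alpha x+\alpha'x')$, where $|\alpha|\le|J_{i+1}|$ and $|\alpha'|\le|J_j|$. Put $\theta_{ij}=|\tanh J_{ij}|$. This is the Birkhoff contraction coefficient of the transfer matrix, so $\theta_{il}\le\theta_{ij}\theta_{jl}$. For two spins with coupling $J$ and total fields $f,f'$, direct calculation gives

$$|\mathrm{Corr}|\le|\tanh J|,\qquad|\mathrm{Cov}|\ge e^{-2|f|-2|f'|}\,|\tanh J|.\tag{1}$$

**Theorem 3.2 (Decay of effective couplings).** *For almost every $s$ and every non-blind $v_0$, the sum of $\mathbb E\theta_{0\ell}^2$ over all paths of non-blind variables of length $\ell$ from $v_0$ tends to zero as $\ell\to\infty$.*

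*Proof.* We first use the differentiation argument behind the pinning lemma [Mon08]. Let $Q_T(s)=\mathbb E\langle x_o\rangle^2$, where the posterior uses the observations within distance $T$ of a variable $o$. Let the subscripts $\pm w$ indicate that $w$ is forced to be observed or unobserved. By orthogonality of martingale increments,

$$Q_T'(s)=\sum_w\mathbb E\big(\langle x_o\rangle_{+w}-\langle x_o\rangle_{-w}\big)^2\ge\frac{(1-2p')^2}4\sum_w\mathbb E\,\mathrm{Cov}_{-w}(x_o,x_w)^2,$$

where $w$ ranges over the non-blind variables of the ball. Since $0\le Q_T\le1$, Fatou's lemma shows that the last sum, taken for the limiting posterior, is finite for almost every $s$. Let $\chi_d$ be the contribution of the $w$ at distance $d$, maximized over the position of $o$. Then $\chi_d\to0$.

Call an index $i\in[1:\ell-1]$ *moderate* if $|J_i|,|J_{i+1}|,|H_i|\le\Lambda$. Choose $\Lambda$ so that this fails with probability at most $(2\Delta)^{-2}$. If $i<j$ are moderate, the total fields on $x_{v_i},x_{v_j}$ are bounded, so (1) gives $\theta_{ij}\le C|\mathrm{Cov}_{-v_j}(x_{v_i},x_{v_j})|$.

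Split according to the first and last moderate indices $i,j$, and use $\theta_{0\ell}\le\theta_{ij}$. The event that no index in $[1:i-2]\cup[j+2:\ell-1]$ is moderate has probability at most $C(2\Delta)^{-i-(\ell-j)}$, since alternate indices are independent. It is also independent of $\theta_{ij}$ and of the moderateness of $i$ and $j$. The sum in the theorem is therefore at most

$$C\ell\,2^{-\ell}+C\sum_{i<j}2^{-i-(\ell-j)}\chi_{j-i},$$

where the first term accounts for paths with at most one moderate index. This tends to zero. ∎

From now on, $s$ and $L$ are fixed so that Lemma 3.1 and Theorem 3.2 both hold.

## 4 Transforming the BP fixed point into a subcritical pseudocodeword

**Definition 4.1 (Local scheme).** A local scheme has the following ingredients.

1. At each position, a uniformly random set of $13\lfloor\eta_0M/13\rfloor$ variables is divided into *groups* of $13$, where $\eta_0>0$ is a constant. These variables are called *merged*.
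2. Each variable has an independent, identically distributed input from a finite set, which includes $e_v$.
3. A deterministic message passing algorithm with a finite alphabet runs for a bounded number of rounds. Merged variables send only the symbol $*$ and receive only $*$ in reply.

The *label* of a socket consists of its class and all messages that passed through it. A *node* is a check, an unmerged variable or a group. Its *type* consists of its inputs and the labels of its sockets.

4. Each type is assigned a probability law for one bit per socket. At a variable or a group, all bits are equal. At a check, their sum is even. A socket with label $t$ carries a $1$ with a probability $q_t\in(0,1)$ that depends only on $t$.

Writing $q_v$ for the probability at $v$, the vector $(q_v)$ lies in the fundamental polytope. The frequency of each type that can occur converges in probability to a positive constant. The *cost* of the scheme is the limit of $\frac1n\sum_v\gamma_vq_v$.

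Let $N_t$ be the number of edges with label $t$. Define

$$A_{tt'}=\lim_{n\to\infty}\frac1{\sqrt{N_tN_{t'}}}\sum_{(i,i')}\mathrm{Corr}(i,i')^2,$$

where $(i,i')$ ranges over ordered pairs of distinct sockets, with labels $t$ and $t'$, at the same variable or group. Define $B$ in the same way for checks. The scheme is *subcritical* if the spectral radius satisfies $\rho(AB)<1$. This is the Kesten–Stigum condition.

**Lemma 4.2 (Conditional uniformity).** *Given the groups, the inputs and the labels of all sockets, $\pi$ is uniform among the matchings that join sockets with equal labels.*

*Proof.* By induction on the rounds, each such matching reproduces the same messages. No other matching does. ∎

Define the *weight* of a path as the product, over its checks, of the squared correlation between the two sockets that it uses. A path may enter and leave a group through different members. By Lemma 4.2, the expected total weight of the paths of length $\ell$ from a random node in the limiting tree has exponential growth rate $\rho(AB)$.

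**Theorem 4.3 (A subcritical pseudocodeword).** *There is a subcritical local scheme of negative cost.*

### 4.1 The construction

The parameters are $T$, $R$, $\eta=2^{-R}$, $\tau$ and $\eta_0$.

Run $T$ rounds of the BP algorithm of Section 3, reading $*$ as zero. Let $b_v$ be the resulting estimate of $\Pr[z_v=1]$. For a check $a$, let $\mu_a$ be the law on even patterns that is proportional to $\exp(\sum_vm_{v\to a}x_v)$.

Call $v$ a *defect* if it is merged, or if its marginal under some $\mu_a$ differs from $b_v$ by more than $\tau$. We repair the defects with a decaying profile, in the spirit of the canonical completion of [KV03]. If $d(v)$ is the distance from $v$ to the nearest defect, put

$$u_v=\max\{\eta,\min\{1/2,2^{-d(v)}\}\},\qquad q_v=b_v(1-u_v)+u_v(1-b_v).$$

If a check contains a defect, or has only blind neighbors, then all its neighbors have $q_v=1/2$. We give it the uniform law on even patterns.

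Every other check has degree $d_c\ge4$. On its neighbors, the numbers $u_v$ lie in $[\eta,1/2]$ and differ by a factor of at most $2$. Hence $u_v<\sum_{w\ne v}u_w$, and they form an interior point of the parity polytope. Choose a law with these marginals that gives each even pattern probability at least $c(\eta)>0$, and convolve it with $\mu_a$. The marginals of the result are within $\tau$ of the $q_v$.

The functions $x_v$ are orthonormal and have mean zero on the even patterns. Adding $2^{1-d_c}\sum_v\epsilon_vx_v$, with suitable $|\epsilon_v|\le2\tau$, therefore makes the marginals exact. The result is a probability law if $\tau$ is small in terms of $\eta$. This completes the definition of the scheme.

The remaining difficulty is that the repair may create strong correlations near the defects.

### 4.2 Proof of Theorem 4.3

For fixed $\eta$ and $\tau$, the probability of a defect tends to zero when $T\to\infty$ and then $\eta_0\to0$. By Lemma 3.1, the cost is negative if $\eta$ is small, $T$ is large and $\eta_0$ is small. All choices below are compatible with this.

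**Blind variables and groups.** A blind variable has nonzero correlations only in a check with exactly two blind neighbors, and only with the other blind neighbor. This holds for $\mu_a$, and it survives both the convolution and the correction. A check adjacent to a group has the uniform law, so its correlations vanish unless its degree is $2$.

Consequently, if a path of length $\ell\ge2$ has nonzero weight and meets a blind variable or passes through a group, then all its interior variable nodes are groups, joined by checks of degree $2$. The expected number of such paths is $O((13\eta_0)^\ell)$. It remains to treat the paths of Section 3.

**Blocks.** Cut a path into $N$ blocks of $\ell_0$ checks each. The *inner part* of a block is obtained by deleting its first and last checks. Call the block *tame* if all its couplings, and the fields at all variables of its inner part, are at most $\Lambda'$ in absolute value. These quantities refer to the limiting messages without merged variables. Put

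$$W=\begin{cases}\min\{1,\ \theta_{\rm inner}^2+\kappa\}&\text{if the block is tame,}\\1&\text{otherwise.}\end{cases}$$

By Theorem 3.2, we can choose $\ell_0$, and then $\kappa>0$ and $\Lambda'$, so that

$$\sum_{\text{blocks starting at }v}\mathbb EW\le1/4\qquad\text{for every }v.\tag{2}$$

Call a block *accurate* if, within distance $R+2$ of it, there is no merged variable and all messages of round $T$ are within $\epsilon_1$ of their limits. For small $\epsilon_1$, there is then no defect within distance $R$ of its checks. Their laws are thus within $O(\eta+\tau+\epsilon_1)$ of the limiting posterior laws.

In a tame block, the inner spins have variances bounded away from zero. The limiting correlations along the inner part multiply to the correlation of its endpoints, which is at most $\theta_{\rm inner}$ in absolute value by (1). We can therefore choose $\eta$, then $\tau$, then $\epsilon_1$, so that *every accurate block has weight at most $W$.*

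**Shielded blocks.** Put $R'=R+3$ and $\epsilon_2=\tanh(\epsilon_1/8)$, and let $m$ be a large integer. The *left window* of a block consists of the $m$ blocks that precede the $R'$ nearest blocks on its left. The *right window* is defined symmetrically. A block is *shielded* if both windows exist and $\prod W\le\epsilon_2^2$ on each of them.

In a run of $m$ consecutive blocks, consider the last block whose left window violates this inequality. Every earlier block of the run lies in that window or among the $R'$ nearest blocks. Since $\kappa\le W\le1$, the product of $W$ over the blocks of the run that fail on the left is at least $\epsilon_2^2\kappa^{R'+1}$. The same holds on the right. Choose $m$ so that $(\epsilon_2^2\kappa^{R'+1})^{2/m}\ge1/2$. Then, deterministically,

$$\prod_{\text{unshielded blocks}}W\ge c\,2^{-N}.\tag{3}$$

**Bad blocks.** Consider the subtrees that hang off a block. Call the block *bad* if one of the following holds.

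- The block, or one of these subtrees up to depth $T+R'$, contains a merged variable.
- In some round between $T/2$ and $T$, a message directed toward the path, at depth at most $R'$ in these subtrees, is more than $\epsilon_3$ from its limit.

We assign a variable shared by two blocks to the earlier one. Then the pairs $(W,\mathbf 1_{\rm bad})$ are independent along a fixed path.

Put $m'=2(m+R')+1$. We claim that a shielded block is accurate if none of the $m'$ blocks centered on it is bad, provided that $\epsilon_3$ is small and $T$ is large. Indeed, each window has $\theta\le\epsilon_2$ by submultiplicativity. With the limiting side inputs, a message that crosses the window ends in an interval of length $2\operatorname{artanh}\epsilon_2=\epsilon_1/4$, whatever its initial value. By the Lipschitz property, using the actual side inputs adds an error of $O(m'\ell_0\epsilon_3)$. A message that leaves the path receives at most one such error from each direction. This proves the claim.

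By the claim and (3), the weight of the path is at most

$$C\,2^N\prod_{\text{blocks}}W\kappa^{-m'\mathbf 1_{\rm bad}}.$$

The probability that a block is bad tends to zero when $T\to\infty$ and then $\eta_0\to0$. We can thus make (2) hold for $W\kappa^{-m'\mathbf 1_{\rm bad}}$ with $1/3$ in place of $1/4$. By independence, the expected total weight of the paths with $N$ blocks is at most $C(2/3)^N$. Hence $\rho(AB)<1$. ∎

## 5 Low-degree moments of a planted codeword

Fix a subcritical scheme. The groups, inputs and socket labels form the *environment*. Call it *typical* if all type frequencies are within $o(1)$ of their limits, where the $o(1)$ decays slowly enough that this holds w.h.p. In this section we condition on a typical environment. By Lemma 4.2, $\pi$ is uniform on a copy of $\prod_tS_{N_t}$.

**Definition 5.1 (Planted model).** For each type and each pattern in the support of its law, prescribe how many nodes of that type carry that pattern. These integers must be within $O(1)$ of their expected values, and for each label they must give the same number of ones on the variable side as on the check side.

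Assign the patterns uniformly subject to these numbers. Let $\sigma$ and $\sigma'$ be the resulting independent bit vectors on the variable sockets and the check sockets. Then choose $\pi$ uniformly among the label-preserving matchings that carry $\sigma$ to $\sigma'$.

Suitable integers exist. The constraints form a fixed homogeneous integer linear system in the counts of the nonzero patterns. The expected counts solve it, and its integer solutions form a lattice of full rank in its solution space. The zero pattern takes up the remaining nodes.

In the planted model, $\sigma$ defines a codeword $x$ of $\pi$. Let $F$ be the density of the planted law of $\pi$ with respect to the uniform law, and put

$$F_u(\pi)=F(\pi)\,\mathbb E_{\rm planted}[x^u\mid\pi].$$

A function of $\pi$ has *degree at most $j$* if it is a linear combination of products of at most $j$ edge indicators. Let $\Pi_{\le j}$ be the orthogonal projection onto these functions, and let $\Pi_j=\Pi_{\le j}-\Pi_{\le j-1}$. By Young's rule, the range of $\Pi_j$ consists of the isotypic components whose Young diagrams have a total of $j$ boxes below their first rows.

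**Theorem 5.2 (Decay with the degree).** *For every set $u$ and every $j\le2\sqrt n$, we have $\|\Pi_jF_u\|_2\le Ce^{-cj}$.*

The proof uses the following lemma, which is proved in Appendix A.1.

**Lemma 5.3 (Choice of a saddle point).** *Let $A',B'$ be symmetric matrices with positive entries, and let $\nu$ be a nonnegative vector. There are nonnegative vectors $X,Y$ with $X_tY_t=\nu_t$ for all $t$ and*
$$\tfrac12(X^{\mathsf T}A'X+Y^{\mathsf T}B'Y)\le\sqrt{\rho(A'B')}\,\sum_t\nu_t.$$

*Proof of Theorem 5.2.* The functions on the words of length $N$ and weight $w$ decompose into inequivalent irreducible representations $V_j$ of dimension $\binom Nj-\binom N{j-1}$. The space $V_j$ is spanned by the products of $j$ differences of disjoint pairs of coordinates. For $P=\sum_{|S|=j}c_S\sigma_S\in V_j$, under the uniform law,

$$\mathbb EP^2=\frac{(w)_j(N-w)_j}{(N)_{2j}}\sum_Sc_S^2,\tag{4}$$

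where $(\cdot)_j$ is the falling factorial. This is immediate for a single product of differences and follows in general from Schur's lemma (see [FM19]).

Expand the indicator that $\pi$ carries $\sigma$ to $\sigma'$ in orthonormal bases $P_\nu$ of the spaces $V_\nu=\bigotimes_tV_{\nu_t}$. This gives $F_u=\sum_\nu F_{u,\nu}$, where $F_{u,\nu}$ lies in the range of $\Pi_{|\nu|}$. By Schur orthogonality,

$$\|F_{u,\nu}\|_2^2=\frac{|\mathbb E\,x^uP_\nu(\sigma)|^2\,|\mathbb EP_\nu(\sigma')|^2}{\dim V_\nu}.$$

For a socket $i$ with label $t$, put $\hat\sigma_i=(\sigma_i-q_t)/\sqrt{q_t(1-q_t)}$. Let $a_\nu=\sum_S(\mathbb E\,x^u\hat\sigma_S)^2$, where $S$ ranges over the sets with $\nu_t$ sockets of each label $t$. Define $a'_\nu$ in the same way from $\sigma'$, without the factor $x^u$.

The polynomials in $V_j$ are unchanged when a constant is subtracted from all coordinates. For $j\le2\sqrt n$ and $w=q_tN_t+O(1)$, the ratio in (4) is $\Theta((q_t(1-q_t))^j)$. The Cauchy–Schwarz inequality therefore gives

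$$\|F_{u,\nu}\|_2^2\le C\,a_\nu a'_\nu\prod_t\frac{\nu_t!}{N_t^{\nu_t}}.\tag{5}$$

For fixed $\nu$, the constant in (5) is $1+o(1)$.

Choose fixed symmetric matrices $A'>A$ and $B'>B$, entrywise, with $\vartheta^2:=\rho(A'B')<1$. Let $X\ge0$ with $|X|=O(n^{1/4})$, and put $\lambda_t=X_t/\sqrt{N_t}$. Taking two independent copies of $\sigma$, we have

$$\sum_\nu a_\nu\lambda^\nu\le\mathbb E\prod_i\big(1+\lambda_{t(i)}\hat\sigma_i^{(1)}\hat\sigma_i^{(2)}\big).\tag{6}$$

Here the signs $x^u$ could be dropped because the product is positive.

If the nodes chose their patterns independently, each node would contribute to (6) the factor

$$1+\sum_{i<i'}\lambda_{t(i)}\lambda_{t(i')}\mathrm{Corr}(i,i')^2+O(|\lambda|^3).$$

The product of these factors is at most $\exp(\frac12X^{\mathsf T}A'X)$.

Conditioning on the prescribed counts costs only a constant factor. For a type with $g$ patterns, the two copies have the prescribed counts with probability at least $cn^{-(g-1)}$. After tilting by the product in (6), the nodes are still independent, and every pair of patterns has probability bounded below. So the same event has tilted probability at most $Cn^{-(g-1)}$.

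Thus $a_\nu\le C\lambda^{-\nu}\exp(\frac12X^{\mathsf T}A'X)$, and likewise for $a'_\nu$ with $Y$ and $B'$. Take $X,Y$ from Lemma 5.3, and note that $|X|^2+|Y|^2=O(|\nu|)$. Then (5) yields

$$\|F_{u,\nu}\|_2^2\le Ce^{\vartheta|\nu|}\prod_t\frac{\nu_t!}{\nu_t^{\nu_t}}\le C(1+|\nu|)^Ce^{-(1-\vartheta)|\nu|}.$$

There are finitely many labels, so summing over $|\nu|=j$ proves the theorem. ∎

Put $D=\lfloor\sqrt n/2\rfloor$ and $\Phi_u=\Pi_{\le2D}F_u$. By Theorem 5.2, $\|\Phi_u\|_2\le C$.

**Corollary 5.4 (Parity checks).** *For every set $u$ and check $a$, we have $\|\Phi_{u+N(a)}-\Phi_u\|_2\le e^{-c\sqrt n}$.*

*Proof.* Let $I$ be the indicator that the sockets of $a$ have specified partners, and let $U$ be the resulting set $N(a)$. The function $f=F_{u+U}-F_u$ satisfies $If=0$. Since $I\,\Pi_{\le2D}f$ has degree at most $2D+d_c$,

$$\|I\,\Pi_{\le2D}f\|_2^2=-\Big\langle I\,\Pi_{\le2D}f,\sum_{2D<j\le2D+d_c}\Pi_jf\Big\rangle.$$

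Apply Theorem 5.2 and sum over the $n^{O(1)}$ choices of partners. ∎

**Lemma 5.5 (Normalization).** *Along any sequence of typical environments, $\Phi_\emptyset$ converges in distribution to a fixed, almost surely positive random variable.*

The proof is in Appendix A.2.

## 6 Interplay between merged variables and positivity

In this section, functions are defined on all of $\mathcal G$. Consider the random walk in which each transposition of two variable sockets of the same class occurs at rate $1/N$, where $N$ is the size of that class. Let $-\mathcal L$ be its generator. The operator $\mathcal L$ is central. The character formula for transpositions shows that its eigenvalues on the range of $\Pi_j$ are at least $j/2$.

We now specify how the groups are generated. Let $K=\lceil n^{1/12}\rceil$. Let $P_1,\dots,P_K$ be the sets of transpositions that occur in $K$ disjoint time intervals of length $n^{-1/6}$, independently of $\pi$ and of the inputs. Join two variables if one of these transpositions exchanges sockets of theirs.

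The resulting graph has mean degree $O(n^{-1/12})$. Its expected number of trees on $14$ vertices is $O(n\cdot n^{-13/12})$, so w.h.p. all components have at most $13$ vertices and $o(n)$ variables are touched. Pad each component of touched variables to a group with random untouched variables at the same position. Form the remaining groups at random. By symmetry, the merged variables are uniformly distributed.

Set all $\Phi_u$ to zero if this procedure fails or if the environment is not typical. Our candidate moments are

$$\tilde y(u)=\mathbb E[\Phi_u\mid e,\pi].$$

**Theorem 6.1 (Approximate positivity).** *Let $r=\lfloor n^{1/13}\rfloor$. W.h.p., all eigenvalues of $(\tilde y(u+u'))_{|u|,|u'|\le r}$ are at least $-\exp(-cn^{1/12})$.*

We need an approximation lemma, which is proved in Appendix A.3.

**Lemma 6.2 (Low-degree approximation in $L^4$).** *Let $g$ map $\mathcal G$ to a Euclidean space, and let $0<a\le1$. Suppose that $\|g\|_\infty\le S$ and $\|e^{a\mathcal L}g\|_2\le S$. Put $b=(a/(60\ln n))^2$. For large $n$, there is a function $\tilde g$ of degree at most $D$ with $\|g-\tilde g\|_4\le2Se^{-bD}/b$.*

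*Proof of Theorem 6.1.* Let $d=n^{O(r)}$ be the order of the matrix. We use the Frobenius norm on matrices. Put $\mathcal M=(\Phi_{u+u'})$, so that $\|\mathcal M\|_2\le Cd$. Let $f_0(e,\pi)$ be the projection onto the negative eigenspace of $(\tilde y(u+u'))$. By Markov's inequality, it suffices to show that

$$\mathbb E\operatorname{tr}(f_0\mathcal M)\ge-\exp(-cn^{1/12}).$$

Condition on everything except $\pi$. The function $\mathcal M$ has two properties.

1. *It is invariant under the transpositions in $P_1,\dots,P_K$.* Each of them exchanges two sockets of one group. These sockets always have the same label, and in the planted model they carry the same bit.
2. *If $\tilde g$ is symmetric and has degree at most $D$, then $\langle\tilde g^2,\mathcal M\rangle\ge0$.* Given a typical environment, $\tilde g^2$ still has degree at most $2D$. The conditional inner product therefore equals $\mathbb E_{\rm planted}|\tilde g(\pi)\,(x^u)_u|^2$.

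Define $g_j$ and $f_j$ recursively. Let $g_j$ be the average of $f_{j-1}$ over the subgroup generated by $P_j$, and put

$$f_j=4g_j(I-g_j).$$

By induction, all these matrices lie between $0$ and $I$. By property 1,

$$\langle f_{j-1},\mathcal M\rangle=\langle g_j,\mathcal M\rangle=\langle g_j^2,\mathcal M\rangle+\tfrac14\langle f_j,\mathcal M\rangle,$$

and hence

$$\langle f_0,\mathcal M\rangle=\sum_{j=1}^K4^{1-j}\langle g_j^2,\mathcal M\rangle+4^{-K}\langle f_K,\mathcal M\rangle.\tag{7}$$

Averaging over the subgroup decreases norms at least as much as applying the projections $(1+\omega)/2$, for $\omega\in P_j$, one after another. On an eigenspace of $\mathcal L$ with eigenvalue $\lambda$, these random projections multiply the expected squared norm by $\exp(-\lambda n^{-1/6}/2)$. Since $f_{j-1}$ does not depend on $P_j$, taking $a=n^{-1/6}/4$ gives

$$\mathbb E\|e^{a\mathcal L}g_j\|_2^2\le d.$$

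Apply Lemma 6.2 to $g_j$ with $S_j=\max\{\sqrt d,\|e^{a\mathcal L}g_j\|_2\}$. Here $bD=\Theta(n^{1/6}/\ln^2n)$, so we obtain symmetric functions $\tilde g_j$ of degree at most $D$ with

$$\|g_j^2-\tilde g_j^2\|_2\le\|g_j-\tilde g_j\|_4\,(\|g_j\|_4+\|\tilde g_j\|_4)\le S_j^2\exp(-n^{1/7}).$$

By property 2 and (7),

$$\mathbb E\operatorname{tr}(f_0\mathcal M)\ge-Cd^2\big(\exp(-n^{1/7})+4^{-K}\big).$$

Since $\ln d=o(n^{1/12})$, the theorem follows. ∎

## 7 Failure of the hierarchy above $\xi_{BP}$

**Theorem 7.1 (Lifting a subcritical pseudocodeword).** *If there is a subcritical local scheme of negative cost, then w.h.p. there is a solution of level $r=\lfloor n^{1/13}\rfloor$ with negative cost.*

We remove the remaining errors with the equivalence classes of Grigoriev [Gri01] and Schoenebeck [Sch08]. This requires an expansion property.

**Lemma 7.2 (Expansion).** *There is $c_0>0$ such that w.h.p. every set $S$ of at most $\sqrt n$ checks satisfies $|\sum_{a\in S}N(a)|\ge c_0|S|$.*

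*Proof.* Put $\epsilon=1/(20d_c)$. By the usual first moment bound, w.h.p. every set of $O(\sqrt n)$ vertices spans at most $1+\epsilon$ edges per vertex. Let $E$ be the number of edges from $S$ to variables that receive at least two edges from $S$. Then $E\le(1+\epsilon)(|S|+E/2)$, so $E\le(2+5\epsilon)|S|$.

Suppose that $S$ has $s_2$ checks of degree $2$ and $s_3$ checks of larger degree. The weight of the sum is at least $2s_2+3s_3-E\ge s_3-5\epsilon|S|$. Checks of degree $2$ have disjoint neighborhoods, so the weight is also at least $2s_2-d_cs_3$. Use the first bound if $s_3\ge|S|/(2d_c)$ and the second otherwise. ∎

*Proof of Theorem 7.1.* **Cost.** In the planted model, $\sum_v\gamma_vz_v$ is determined by the prescribed counts. Call its value $\Gamma$. For a typical environment, $-n\le\Gamma\le-cn$. By linearity,

$$\sum_v\gamma_v\frac{\tilde y(\emptyset)-\tilde y(\{v\})}2=\mathbb E[\Gamma\Phi_\emptyset\mid e,\pi].\tag{8}$$

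By Lemma 5.5 and the bound $\|\Phi_\emptyset\|_2\le C$, the negative part of $\Phi_\emptyset$ tends to zero in $L^1$. Its positive part is bounded away from zero in probability, and hence so is the conditional expectation of that part. Therefore (8) is at most $-1$ w.h.p.

**Exact feasibility.** For sets of size at most $2r$, write $u\sim u'$ if $u+u'$ is a sum of at most $4r/c_0$ sets $N(a)$. This relation is transitive. Indeed, a sum of at most $8r/c_0$ distinct checks that has weight at most $4r$ involves at most $4r/c_0$ checks, by Lemma 7.2.

Apply Corollary 5.4 with a union bound over all checks and all sets of size $O(r)$. W.h.p., $\tilde y$ varies by at most $e^{-c\sqrt n}$ on each equivalence class. Choose a representative $\bar u$ of the class of each $u$, and put

$$y(u)=\tilde y(\bar u)+\epsilon\,\mathbf 1[u\sim\emptyset],\qquad\epsilon=\exp(-c'n^{1/12}),$$

where $c'>0$ is small. This function satisfies the parity constraints exactly.

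In the matrix $(y(u+u'))$, equivalent sets have identical rows. Keep one row and one column for each class. On this submatrix, the second term of $y$ adds $\epsilon I$, which dominates both the rounding error and the error in Theorem 6.1. So the whole matrix is positive semidefinite.

Replacing $\tilde y$ by $y$ changes (8) by $o(1)$, so it stays negative. In particular the matrix is nonzero, which forces its diagonal entry $y(\emptyset)$ to be positive. Dividing by $y(\emptyset)$ gives the required solution. ∎

*Proof of Theorem 2.3.* Theorems 4.3 and 7.1 give part 1. They also give part 2 for the coupled ensemble with one fixed value $L=L_1$.

Let $L\ge L_0:=L_1+\hat d$. In a coupled or graph cover code with parameter $L$, delete all variables outside the positions $[-L_1:L_1]$. What remains is a uniformly random coupled code with parameter $L_1$, on a variable set $V'$. W.h.p. it has a solution $y'$ of level $\lfloor M^{1/13}\rfloor$ and negative cost. Then $y(u)=y'(u\cap V')$ is a solution for the original code with the same cost. ∎

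## A Appendix

### A.1 Proof of Lemma 5.3

The argument is of the Friedland–Karlin type [FK75]. Passing to principal submatrices does not increase $\rho(A'B')$, so we may assume that $\nu>0$.

Minimize the left-hand side subject to $X_tY_t=\nu_t$. A minimum exists because the diagonal entries are positive. At the minimum, $X_t(A'X)_t=Y_t(B'Y)_t=:w_t$, and the value is $\sum_tw_t$.

The matrices $P_{tt'}=X_tA'_{tt'}X_{t'}/w_t$ and $Q_{tt'}=Y_tB'_{tt'}Y_{t'}/w_t$ are stochastic, and both have the stationary law $\hat w=w/\sum_tw_t$. Moreover, $A'B'$ is similar to $ZPZQ$, where $Z=\mathrm{diag}(w_t/\nu_t)$. Write $\hat w^{\mathsf T}(ZPZQ)^\ell\mathbf 1$ as an expectation over the stationary chain that alternates between $P$ and $Q$. Two applications of Jensen's inequality give

$$\rho(A'B')\ge\exp\Big(2\sum_t\hat w_t\ln\frac{w_t}{\nu_t}\Big)\ge\Big(\frac{\sum_tw_t}{\sum_t\nu_t}\Big)^2.\qquad∎$$

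### A.2 Proof of Lemma 5.5

We use small subgraph conditioning [Jan95].

**The second moment.** Fix $\nu$ and take $u=\emptyset$. Suppose that a set $S$ meets $j$ nodes in exactly one socket and $j'$ nodes in at least two. Then $\mathbb E\hat\sigma_S=O(n^{-j/2})$. To see this, use exchangeability to replace each of the $j$ single factors by an average over its own set of $cn$ nodes. By Hoeffding's inequality for sampling without replacement, each such average is $O(n^{-1/2})$ in every fixed $L^q$ norm.

These sets therefore contribute $O(n^{j'})$ to $a_\nu$. Only the sets that meet each of their nodes in exactly two sockets contribute at the order $n^{|\nu|/2}$. For them, $\mathbb E\hat\sigma_S$ is the product of the correlations, up to $o(1)$.

Write $e^{X^{\mathsf T}AX/2}=\sum_\nu\alpha_\nu X^\nu$ and $e^{X^{\mathsf T}BX/2}=\sum_\nu\beta_\nu X^\nu$. By (5), and by Theorem 5.2 for the tail,

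$$\limsup\|\Phi_\emptyset\|_2^2\le\sum_\nu\nu!\,\alpha_\nu\beta_\nu=\exp\Big(\sum_{\ell\ge1}\frac{\operatorname{tr}(AB)^\ell}{2\ell}\Big).\tag{9}$$

The equality is the exponential formula, since the union of two pairings is a disjoint union of alternating cycles.

**Short cycles.** Contract each group to a node, and classify the cycles by the types and sockets that they use. Under the uniform law, the counts $Z_o$ of the different kinds $o$ converge, with all moments, to independent Poisson variables with some means $\mu_o$.

The planted model is also a configuration model, with the bit added to each label. Let $\delta_o$ be the product of the correlations around a cycle of kind $o$. Summing over the bits on the cycle shows that the planted means are $\mu_o(1+\delta_o)$. The all-zero assignment has positive probability, so $\delta_o>-1$. The sum of $\mu_o\delta_o^2$ over the kinds of length $\ell$ equals $\operatorname{tr}(AB)^\ell/(2\ell)$.

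When $\sum\mu_o\delta_o^2<\infty$ and all $\delta_o>-1$, the product

$$\Psi=\prod_o(1+\delta_o)^{Z_o}e^{-\mu_o\delta_o}$$

over the limiting Poisson variables converges in $L^2$, is almost surely positive, and has $\mathbb E\Psi^2=\exp(\sum\mu_o\delta_o^2)$ [Jan95]. This is the right-hand side of (9).

Let $Q$ be a polynomial in finitely many cycle counts. It has bounded degree in $\pi$, so $\langle\Phi_\emptyset,Q\rangle=\mathbb E_{\rm planted}Q\to\mathbb E\Psi Q$. By (9),

$$\limsup\|\Phi_\emptyset-Q\|_2^2\le\mathbb E(\Psi-Q)^2.$$

Polynomials are dense in the Poisson $L^2$ space, so $\Phi_\emptyset\to\Psi$ in distribution. ∎

### A.3 Proof of Lemma 6.2

We combine Stein's interpolation argument for Markov semigroups [Ste70] with analytic continuation. Put $G(t)=e^{-t\mathcal L}g$. Then $\|G(t)\|_\infty\le S$ for real $t\ge0$, and $\|G(t)\|_2\le S$ for $\operatorname{Re}t\ge-a$.

**A bound on a sector.** On the domain $\{\operatorname{Re}t>-a\}\setminus[0,\infty)$, let $\varpi(t)$ be the harmonic measure of the line $\operatorname{Re}t=-a$. The map $\zeta=(1+t/a)^2$ sends this domain to $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. By symmetry, $\varpi\le1/2$ when $\operatorname{Re}\zeta\ge1/2$. This includes the sector $|\arg(t+a/4)|\le\pi/4$.

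At each point of $\mathcal G$, the function $\ln|G(t)|$ is subharmonic and bounded above. Together with Jensen's inequality, this gives

$$|G(t)/S|^4\le\big(\operatorname{avg}|G/S|^2\big)^{2\varpi},$$

where the average is over the line, with respect to normalized harmonic measure. Take expectations over $\mathcal G$ and use $2\varpi\le1$. We get $\|G(t)\|_4\le S$ throughout the sector.

**Truncation.** Put $t_0=15\ln n$ and map the unit disc onto the sector by

$$t(z)=-\frac a4+t_0\sqrt{\frac{1+z}{1-z}}.$$

Write $G(t(z))=\sum_jG_jz^j$. Cauchy's formula gives $\|G_j\|_4\le S$. At $z_0=-(1-b)/(1+b)$ we have $t(z_0)=0$, so $g=\sum_jG_jz_0^j$. The terms with $j>D$ have total $L^4$ norm at most $Se^{-bD}/b$.

The range of $\Pi_i$ is translation invariant and has dimension at most $n^{3i}$. Hence $\|f\|_\infty\le n^{3i/2}\|f\|_2$ on it. On the circle $|z|=1/2$ we have $\operatorname{Re}t(z)\ge5\ln n$, and so

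$$\|\Pi_iG(t(z))\|_\infty\le n^{3i/2}n^{-5i/2}S=n^{-i}S.$$

Cauchy's formula on this circle gives $\|G_j-\Pi_{\le D}G_j\|_\infty\le2^jn^{-D}S$. The real function $\tilde g=\sum_{j\le D}z_0^j\,\Pi_{\le D}G_j$ therefore satisfies

$$\|g-\tilde g\|_4\le Se^{-bD}/b+2^{D+1}n^{-D}S\le2Se^{-bD}/b.\qquad∎$$
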